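\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\T{\mathbb T}\def\UT{\mathbb U^{\mathbb T}}
\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\U{\mathcal U}\def\X{\mathcal X}
\def\fu{\mathfrak u}\def\fv{\mathfrak v}\def\fx{\mathfrak x}
\def\e{\varepsilon}\def\BL{\mathrm{BL}}\def\tr{\operatorname{tr}}

\begin{document}
\title{A sharp tightness criterion for evolving genealogies\\ and the finite system scheme on arbitrary finite spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
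\maketitle

\begin{abstract}
We give a necessary and sufficient criterion for tightness of evolving genealogies whose large jumps do not cluster. The ancestors alive at a given time receive independent uniform labels, and the only dynamic condition is a Skorohod modulus bound for real-valued processes, the label averages of their descendants. This corrects and strengthens a sufficient criterion of Grieshammer.

We then apply the criterion to interacting Fleming--Viot, Moran and voter models on arbitrary finite geographical spaces. Their genealogies converge to the tree-valued Fleming--Viot process if and only if the coalescence time of two stationary lineages is asymptotically exponential. No mixing, reversibility or symmetry is assumed. We show that the exponential law itself forces the migration to mix.
\end{abstract}

\noindent{\bf Keywords:} Evolving genealogies, marked ultra-metric measure spaces, tightness, finite system scheme, Fleming--Viot process, voter model.

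\smallskip
\noindent{\bf AMS Subject Classification:} Primary 60B10, 60F17; Secondary 60J90, 60K35, 92D25.

\tableofcontents

\section{Introduction}

The genealogy of a population at time $t$ can be encoded by an ultra-metric measure space $\U_t$. The distance of two individuals is the time back to their most recent common ancestor, and the measure is used for sampling. Letting $t$ vary gives a tree-valued process. This point of view is due to Depperschmidt, Greven, Pfaffelhuber and Winter \cite{GPW09,DGP,GPW13}. In limit theorems for such processes, a main task is to prove tightness in path space.

Grieshammer \cite{Gr} proposed to do this with a \emph{measure representation}. For each time $T$ one labels the individuals alive at $T$ by points of $[0,1]$ and records how the later population is distributed over these labels. His main result, \cite[Theorem 3.19]{Gr}, derives tightness of the trees from three hypotheses: tightness of the initial states, tightness of the measure-valued processes in the weak atomic topology of \cite{EK94} with purely atomic limits, and eventual fixation. As stated, these hypotheses are not quite sufficient (Example \ref{ex:counter}). They are also not necessary, since a tight sequence need not fixate.

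Our main result, Theorem \ref{thm:main}, gives a criterion that works in both directions. We choose the labels independently and uniformly, and we allow negative $T$. Roughly speaking, for populations in which large jumps of the family masses do not cluster,
\begin{itemize}
\item[] the genealogies are tight if and only if the total masses are tight, a bounded number of families carries most of the mass, the families merge in the distant past, and the \emph{means} of the measure representations satisfy the Skorohod modulus condition.
\end{itemize}
The weak atomic topology and the fixation hypothesis disappear, and the measure-valued processes are replaced by real-valued ones. The ``if'' part needs no assumption on the jumps.

The application is the finite system scheme, which describes a large finite spatial population on the time scale on which it feels its finiteness. For type frequencies this goes back to \cite{Cox,DGV}, and for the spatial coalescent on tori see \cite{LS}. For genealogies, \cite[Theorem 4.10]{Gr} treats tori in dimension $d\ge3$ with kernels having $d+2$ moments, and \cite[Remark 4.11]{Gr} leaves general abelian groups open.

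On general finite spaces, the closest results concern the voter model and coalescing random walks. Oliveira \cite{Ol} proved mean-field behaviour of coalescence times under conditions on the mixing time. For transitive reversible chains, Hermon \cite{He} showed that the relaxation time can be used instead. Chen, Choi and Cox \cite{CCC} showed that convergence of the voter density to the Wright--Fisher diffusion is equivalent to a condition involving four lineages. They verified it under a mixing time condition, and for reversible chains under a spectral gap condition with a logarithmic correction. Chen and Cox \cite{CC} extended these sufficient conditions to weak atomic convergence. Gufler \cite{Gu} proved tree-valued limit theorems for non-spatial Cannings models.

Theorem \ref{thm:fss} shows that two lineages decide the matter. For any sequence of finite irreducible migration chains and any site-dependent resampling rates,
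\begin{itemize}
\item[] the genealogies converge to the tree-valued Fleming--Viot process if and only if the pair coalescence time converges to an exponential variable.
\end{itemize}
It is classical that fast mixing produces exponential hitting times \cite{Al}. The new step is a converse for meeting times (Proposition \ref{prop:mix}). As consequences we remove reversibility and the logarithm from the spectral condition of \cite{CCC}, and we obtain an explicit necessary and sufficient condition on abelian groups. Our results concern sampled individuals. They say nothing about the time until \emph{all} lineages have merged, which is the subject of \cite{Ol,He}.

\section{Marked metric measure spaces}

Let $\T$ be a compact metric space of types. We write $\UT$ for the set of isomorphism classes $\fu=[X,r,\mu]$, where $(X,r)$ is a complete separable ultra-metric space and $\mu$ is a finite measure on $X\times\T$. We take $X$ to be the support of $\mu(\cdot\times\T)$ and write $\bar\fu$ for the total mass. Let $\nu^{k,\fu}$ be the image of $\mu^{\otimes k}$ under the map that records the mutual distances and the types of $k$ points.

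The \emph{marked Gromov-weak topology} is that of weak convergence of all $\nu^{k,\fu}$. It is induced by the complete and separable \emph{marked Gromov--Prohorov metric} $d$. This is the infimum, over isometric embeddings of the two spaces into a common space $Z$, of the Prohorov distance on $Z\times\T$ with the sum metric. See \cite{GPW09,DGP}, and \cite{KL} for finite measures.

For $h>0$, the closed balls of radius $h$ partition $X$ into countably many \emph{$h$-families}. A family $B$ has the \emph{type measure} $\mu(B\times\cdot)$. The \emph{$h$-trunk} $\Phi^h(\fu)$ of \cite{Gr} is obtained by collapsing each $h$-family to a point and subtracting $h$ from the distances between different families. The collapsing map changes distances by at most $h$, so
\begin{equation}\label{eq:trunk}
d(\fu,\Phi^h(\fu))\le h.
\end{equation}
Let $R_M(\fu,h)$ be the mass outside the $M$ heaviest $h$-families. It is non-increasing in $M$ and in $h$. The next lemma is a version of the known compactness criteria \cite{GPW09,DGP,Gr2}.

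\begin{lemma}\label{lem:compact}
If $d(\fu,\fv)<\eta$, then
\begin{equation}\label{eq:perturb}
R_M(\fu,h+2\eta)\le R_M(\fv,h)+2\eta.
\end{equation}
A set $K\subset\UT$ is relatively compact if and only if $\sup_K\bar\fu<\infty$, $\lim_{M\to\infty}\sup_K R_M(\fu,h)=0$ for every $h>0$, and $\lim_{h\to\infty}\sup_KR_1(\fu,h)=0$.
\end{lemma}

\begin{proof}
In a suitable common embedding, the $\eta$-neighbourhood of an $h$-family of $\fv$ meets at most one $(h+2\eta)$-family of $\fu$. This gives \eqref{eq:perturb}. The three conditions hold for a single space, so by \eqref{eq:perturb} they hold for totally bounded sets. Conversely, under the three conditions $K$ is uniformly approximated by spaces with a bounded number of points, bounded diameter and bounded mass. Such spaces form a compact set.
\end{proof}

For a c\`adl\`ag path $x$ in a metric space and a compact interval $J$, put
\[
w(x,\delta,J)=\sup\big\{d(x_s,x_t)\wedge d(x_t,x_{t'}):\ s\le t\le t'\text{ in }J,\ t'-s\le\delta\big\}.
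\]
If $0\in J$, we replace this number by its maximum with $\sup\{d(x_0,x_t):t\in J,\ t\le\delta\}$.

\begin{definition}
A sequence of c\`adl\`ag processes $x^n$ is \emph{regular} on an interval if, for every compact subinterval $J$ and every $\e>0$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P\big(w(x^n,\delta,J)>\e\big)=0.
\]
\end{definition}

We use the standard tightness criterion in the following form. A sequence of processes in a complete separable metric space $E$ is tight in $D([0,\infty),E)$ if and only if it is regular on $[0,\infty)$ and tight at each fixed time. In that case it satisfies the compact containment condition. See \cite[Section 3.7]{EK86}, and \cite[Section 12]{Bi} for the comparison of $w$ with the usual modulus $w'$.

\section{Main results: Tightness through random labels}

For a signed measure $\nu$ on $\T$, let $\|\nu\|_\BL=\sup\{|\nu(f)|:|f|\le1,\ \mathrm{Lip}(f)\le1\}$. For a signed measure $\fx$ on $\N\times\T$, put
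\[
\fx(i)=\fx(\{i\}\times\cdot),\qquad \|\fx\|=\sum_i\|\fx(i)\|_\BL .
\]
For $T\in\R$, let $J_T=\{t\ge0:t>T\}$.

\begin{definition}\label{def:rep}
A \emph{measure representation} of $\fu\in D([0,\infty),\UT)$ consists, for each $T\in\R$, of a set $I^T\subset\N$, an ultra-metric $r^T$ on $I^T$, and a path $(\fx^T_t)_{t\in J_T}$ of finite measures on $I^T\times\T$. The path is c\`adl\`ag for $\|\cdot\|$ and satisfies
\[
[I^T,r^T,\fx^T_t]=\Phi^{t-T}(\fu_t),\qquad t\in J_T.
\]
A path with a measure representation is an \emph{evolving genealogy}. The representation is \emph{coherent} if for all $T<T'$ there is a map $I^{T'}\to I^T$ that carries $\fx^{T'}_t$ to $\fx^T_t$ for all $t\in J_{T'}$.
\end{definition}

Here $I^T$ is the set of ancestors at time $T$, and $\fx^T_t(i)$ is the type measure of the descendants of $i$ at time $t$. Ancestor maps of a population model make the representation coherent. This is the notion of \cite{Gr}, with two changes: path regularity does not refer to labels, and $T$ may be negative. The ancestors at a time $T<0$ correspond to the $|T|$-families of the initial state.

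Let $\U^n$, $n\in\N$, be random evolving genealogies with measure representations $\X^{n,T}$. Let $V_1,V_2,\dots$ be independent uniform variables on $[0,1]$, independent of everything else. For a Lipschitz function $f$ on $\T$, define the real-valued process
\begin{equation}\label{eq:Y}
Y^{n,T,f}_t=\sum_iV_i\int_\T f\,d\X^{n,T}_t(i),\qquad t\in J_T.
\end{equation}
Without types only $f=1$ is needed. We consider the following conditions. In them, $T\in\R$, $\e>0$ and the compact interval $J\subset J_T$ are arbitrary.
\begin{itemize}
\item[(i)] The variables $\sup_{t\in J}\bar\U^n_t$ are tight, and
\[
\lim_{M\to\infty}\limsup_{n\to\infty} P\Big(\sup_{t\in J}R_M(\U^n_t,t-T)>\e\Big)=0.
\]
\item[(ii)] For each $t\ge0$, $\ \lim_{T\to-\infty}\limsup_nP\big(R_1(\U^n_t,t-T)>\e\big)=0$.
\item[(iii)] For each Lipschitz $f$, the sequence $(Y^{n,T,f})_n$ is regular on $J_T$.
\item[(S)] $\lim_{\delta\downarrow0}\limsup_nP(C^n_\delta)=0$. Here $C^n_\delta$ is the event that $\X^{n,T}$ has two jumps of norm larger than $\e$ in $J$ at most $\delta$ apart, or that $0\in J$ and it has such a jump in $J\cap(0,\delta]$.
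\end{itemize}
Conditions (i) and (ii) involve only the ordered masses of $\X^{n,T}_t$.

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(1)] If (i), (ii) and (iii) hold, then $(\U^n)_n$ is tight in $D([0,\infty),\UT)$. It is enough to check (i) and (iii) for $T$ in a dense subset of $\R$.
\item[(2)] If the representations are coherent, then
\[
\text{(i), (ii) and (iii)}\quad\Longleftrightarrow\quad(\U^n)_n\text{ is tight and (S) holds}.
\]
\end{itemize}
In particular, suppose that the representations are coherent and that the largest jump of $\X^{n,T}$ on each compact subset of $J_T$ tends to $0$ in probability. Then (i)--(iii) are necessary and sufficient for tightness.
\end{theorem}

\begin{remark}
Moving the ancestor $i$ to the point $V_i$ turns $\X^{n,T}$ into a process of measures on $[0,1]\times\T$, as in \cite{Gr}. Then $Y^{n,T,f}$ is the integral of $(v,z)\mapsto vf(z)$. So (iii) already follows from tightness of that process for the ordinary weak topology.
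\end{remark}

\begin{remark}
Condition (S) cannot be left out of (2). Let $\U^n_t$ consist of two points at distance $1+t$ with masses $1/3$ and $2/3$. Represent it by two lines of descent that exchange their masses at the times $k/n$. Then $\U^n$ does not depend on $n$, but (iii) fails.
\end{remark}

\begin{example}\label{ex:counter}
The following deterministic sequences, without types, satisfy the three hypotheses of \cite[Theorem 3.19]{Gr} and are not tight. They show why we use (ii) and random labels.

(a) Take two lines of descent at distance $n+t$, with masses $1-p_n(t)$ and $p_n(t)=\min(t+1/n,1)$, and with labels $0$ and $1$. The initial states converge to a point. The labelled measures converge uniformly in total variation and fixate by time $1$. But at time $1/2$ two macroscopic masses are at a distance larger than $n$.

(b) Take three lines $a,b,c$ with $r_t(a,b)=1+t$ and $r_t(a,c)=r_t(b,c)=2+t$. Before time $1$, the line $a$ has mass $1/2$, while $b$ and $c$ exchange the masses $1/n$ and $1/2-1/n$ at the times $k/n$. At time $1$ all mass moves to $a$. Use the labels $0$, $1/2$ and $1/2+1/n$. Before time $1$ the labelled measures converge uniformly to $(\delta_0+\delta_{1/2})/2$ in the weak atomic topology. The trees, however, oscillate faster and faster between two different limits.

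Neither phenomenon occurs in the application in \cite{Gr}, which has a trivial initial state and independent uniform labels.
\end{example}

\section{Application: The finite system scheme on arbitrary finite spaces}

\subsection{The models}

From now on there are no types. Let $q$ be an irreducible generator on a finite set $G$, with stationary law $\pi$ and semigroup $P_t=e^{tq}$. It describes the backward motion of an ancestral lineage.

\smallskip
\noindent{\bf Voter model.} Each site $x$ carries one individual, of weight $\pi(x)$. At rate $q(x,y)$ it is replaced by an offspring of the individual at $y$. In this case we put $\gamma\equiv\infty$.

\smallskip
\noindent{\bf Interacting Moran model.} Let $\gamma:G\to(0,\infty)$. There are $N$ individuals of weight $1/N$. They move as independent stationary copies of the time reversal of the $q$-chain. For each ordered pair of individuals at a common site $x$, the second is replaced by an offspring of the first at rate $\gamma(x)/2$.

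\smallskip
In both models, $r_t(i,j)$ is the time back to the most recent common ancestor of $i$ and $j$, capped at $t$. Together with the weights, this defines $\U_t$. As in \cite{Gr}, the initial state is a single point. For $T>0$, let $I^T$ be the population at time $T$ modulo $r_T=0$, and let $\X^T_t(i)$ be the weight of the descendants of $i$. For $T\le0$, let $I^T$ be a single point. This is a coherent measure representation.

\smallskip
\noindent{\bf Interacting Fleming--Viot process.} For fixed $(G,q,\gamma)$, the Moran genealogy converges in law as $N\to\infty$ (see Proposition \ref{prop:neutral}). The limit is the tree-valued interacting Fleming--Viot process of \cite{GSW,Gr}, with the sites averaged according to $\pi$. For $|G|=1$ and $\gamma=1$ we denote it by $\U^{\mathrm{FV}}$. Up to a factor $2$ in the distances, this is the tree-valued Fleming--Viot process of \cite{GPW13}.

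\smallskip
Run two independent stationary $q$-chains and let them merge at rate $\gamma(x)$ while both are at $x$, or at once if $\gamma=\infty$. The merging time $\tau$ is the \emph{pair coalescence time}. We measure mixing by
\begin{equation}\label{eq:rho}
\rho(t)=\sup\big\{\|P_tf\|_{L^2(\pi)}:\ |f|\le1,\ \pi(f)=0\big\}.
\end{equation}
Passing to the \emph{time scale} $\beta$ means replacing $(q,\gamma)$ by $(\beta q,\beta\gamma)$. This speeds up time by $\beta$ and divides distances by $\beta$.

\subsection{A necessary and sufficient condition}

Let $(G_n,q_n,\gamma_n)$ be any sequence as above, with the time scale already included in the rates. Let $\U^n$ be the genealogies of the corresponding voter models, interacting Fleming--Viot processes, or Moran models with arbitrary sizes $N_n\to\infty$.

\begin{theorem}\label{thm:fss}
The following are equivalent.
\begin{itemize}
\item[(a)] $\U^n\Rightarrow\U^{\mathrm{FV}}$ in the Skorohod topology.
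\item[(b)] $P(\tau_n>t)\to e^{-t}$ for all $t>0$.
\item[(c)] $P(\tau_n>1)\to e^{-1}$, and $\rho_n(t)\to0$ for all $t>0$.
\end{itemize}
For voter models and any fixed $p\in(0,1)$, they are also equivalent to:
\begin{itemize}
\item[(d)] Started from independent Bernoulli$(p)$ opinions, the $\pi_n$-weighted density of opinion $1$ converges in the Skorohod topology to the diffusion $dY=\sqrt{Y(1-Y)}\,dB$, $Y_0=p$.
\end{itemize}
\end{theorem}

\begin{remark}
It matters that lineages move independently until they merge. In Cannings models the pair coalescence time is asymptotically exponential also when the limit has multiple mergers \cite{MS}.
\end{remark}

For $|G|\ge2$, let $\lambda=\min\{\langle f,-qf\rangle_\pi:\pi(f)=0,\ \|f\|_{L^2(\pi)}=1\}$ be the spectral gap. We do not assume reversibility. In the corollaries, the rates are not yet rescaled.

\begin{corollary}\label{cor:gap}
If $\lambda_nE[\tau_n]\to\infty$, then the statements of Theorem \ref{thm:fss} hold on the time scale $\beta_n=E[\tau_n]$.
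\end{corollary}

For the voter model, this is the condition suggested by Aldous and Fill, as discussed after Corollary 2.3 in \cite{CCC}. There it is shown to imply (d) for reversible chains with $\max_x\pi_n(x)\to0$, provided that $E[\tau_n]\max_x\pi_n(x)\max_x|q_n(x,x)|$ stays bounded.

\begin{corollary}\label{cor:abelian}
Let $G_n$ be finite abelian groups, let $q_n$ be translation invariant, and let $\gamma_n\in(0,\infty]$ be constant. For a character $\chi$, put $\psi_n(\chi)=\sum_{z\ne0}q_n(0,z)(1-\operatorname{Re}\chi(z))$, and let
\[
\beta_n=\frac{|G_n|}{\gamma_n}+\sum_{\chi\ne1}\frac1{2\psi_n(\chi)}.
\]
The genealogies converge to $\U^{\mathrm{FV}}$ on some time scale if and only if $\beta_n\min_{\chi\ne1}\psi_n(\chi)\to\infty$. In that case they converge on the time scale $\beta_n$.
\end{corollary}

\begin{example}
Let $a$ be a random walk kernel on $\Z^d$ whose steps generate $\Z^d$. Project the rate one walk to $G_n=(\Z/2n\Z)^d$ and fix $\gamma$. The function $\psi(\theta)=\sum_za(0,z)(1-\cos\theta\cdot z)$ is continuous and satisfies $\psi(\theta)\ge c|\theta|^2$ on $[-\pi,\pi]^d$ \cite[Section 7]{Sp}. Hence $\lambda_n\ge c'n^{-2}$. For $d\ge3$, dominated convergence gives
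\[
\frac{\beta_n}{|G_n|}\longrightarrow\frac1\gamma+\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{d\theta}{2\psi(\theta)}.
\]
This is the reciprocal of the resampling rate in \cite[Theorem 4.10]{Gr}. So that theorem holds with no moment assumption. For $d=2$ and finite variance, $\beta_n$ is of order $n^2\log n$, and convergence holds as well.
\end{example}

\section{Proofs of the main results}

\subsection{Preparations}

We begin with two deterministic estimates. Comparing trees through their trunks at a common ancestral time is the idea of \cite{Gr}.

\begin{lemma}\label{lem:est}
Let $\fx$ be a measure representation of $\fu$, let $s,t\in J_T$, and let $M\in\N$. Then
\begin{equation}\label{eq:sup}
\|\fx^T_s-\fx^T_t\|\le2M\max_i\|\fx^T_s(i)-\fx^T_t(i)\|_\BL+R_M(\fu_s,s-T)+R_M(\fu_t,t-T).
\end{equation}
If $\|\fx^T_s-\fx^T_t\|\le1$, then
\begin{equation}\label{eq:compare}
d(\fu_s,\fu_t)\le(s-T)+(t-T)+\|\fx^T_s-\fx^T_t\|^{1/2}.
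\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:sup}, treat separately the at most $2M$ ancestors that are among the $M$ heaviest at time $s$ or at time $t$.

For \eqref{eq:compare}, let $A\subset I^T\times\T$ be closed and $\eta\in(0,1]$. Integrating $(\eta-\operatorname{dist}(\cdot,A))_+$ gives
\[
\fx^T_s(A)\le\fx^T_t(A^\eta)+\eta^{-1}\|\fx^T_s-\fx^T_t\|,
\]
where $A^\eta$ is the $\eta$-neighbourhood of $A$. By symmetry, the Prohorov distance of the two measures is at most $\|\fx^T_s-\fx^T_t\|^{1/2}$. Now apply \eqref{eq:trunk} twice.
\end{proof}

The next lemma shows that random labels detect every macroscopic motion of the families.

\begin{lemma}\label{lem:labels}
Fix $T$ and assume (i) for this $T$. Then (iii) holds for this $T$ if and only if $(\X^{n,T})_n$ is regular on $J_T$ for the norm $\|\cdot\|$.
\end{lemma}

\begin{proof}
We drop the indices $n$ and $T$. The ``if'' part follows from $|Y^f_s-Y^f_t|\le C_f\|\X_s-\X_t\|$.

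Assume (iii), and fix $J$ and $\e$. Let $\Omega_0$ be the event that $\bar\U_t\le C$ and $R_M(\U_t,t-T)\le\e/4$ for all $t\in J$. By (i), we can choose $C$ and $M$ so that $\limsup_nP(\Omega_0^c)$ is as small as we wish. Put $\kappa=\e/(8M)$. Let $F_0$ be a finite $\kappa/(2C)$-net, for the supremum norm, of $\{f:|f|\le1,\ \mathrm{Lip}(f)\le1\}$. Write
\[
\Delta_{s,t}(f)=\max_i\Big|\int f\,d\X_s(i)-\int f\,d\X_t(i)\Big|.
\]
This is a seminorm in $f$. On $\Omega_0$, \eqref{eq:sup} shows that $\|\X_s-\X_t\|>\e$ implies $\Delta_{s,t}(f)>\kappa$ for some $f\in F_0$.

Fix a realization in $\Omega_0$ with $w(\X,\delta,J)>\e$. Suppose first that this is due to a triple $s\le t\le t'$. There are $f_1,f_2\in F_0$ with $\Delta_{s,t}(f_1)>\kappa$ and $\Delta_{t,t'}(f_2)>\kappa$. As in Jakubowski's criterion \cite{Ja}, we also use sums: one of the three functions $f\in\{f_1,f_2,f_1+f_2\}$ satisfies both $\Delta_{s,t}(f)\ge\kappa/2$ and $\Delta_{t,t'}(f)\ge\kappa/2$.

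If $(v_i)$ is summable and $\max_i|v_i|\ge\kappa/2$, then
\[
P\Big(\Big|\sum_iV_iv_i\Big|\le\frac\kappa{16}\Big)\le\frac14,
\]
as one sees by conditioning on all labels except the one at the maximum. So, with probability at least $1/2$ over the labels, both increments of $Y^f$ exceed $\kappa/16$. If $w(\X,\delta,J)>\e$ is due to the term at time $0$, the same argument applies with one increment. By Fubini's theorem,
\[
P\big(\Omega_0,\ w(\X,\delta,J)>\e\big)\le2\sum_{f\in F_0\cup(F_0+F_0)}P\big(w(Y^f,\delta,J)>\kappa/16\big).
\]
The sum has finitely many terms, so (iii) gives regularity.
\end{proof}

For the converse part of the theorem, we show that the families cannot be rearranged by small steps while the tree stays almost constant.

\begin{lemma}\label{lem:rigid}
Let $\fu^k$ be evolving genealogies with representations $\fx^k$. Let $L_k\subset J_T$ be intervals whose endpoints tend to $t_*>T$, and let $\fv\in\UT$. Assume that
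\begin{itemize}
\item[(a)] $\sup_{t\in L_k}d(\fu^k_t,\fv)\to0$;
\item[(b)] $\nu^{2,\fv}$ gives no mass to the distance $h=t_*-T$;
\item[(c)] the largest jump of $\fx^{k,T}$ in $L_k\setminus\{\inf L_k\}$ tends to $0$.
\end{itemize}
Then $\sup_{s,t\in L_k}\|\fx^{k,T}_s-\fx^{k,T}_t\|\to0$.
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2,\dots$ be the type measures of the $h$-families of $\fv$, and put $S=\{0,\nu_1,\nu_2,\dots\}$. The masses are summable, so $0$ is the only possible accumulation point of $S$. We claim that
\begin{equation}\label{eq:nearS}
\sup_{t\in L_k}\sup_i\operatorname{dist}_\BL\big(\fx^{k,T}_t(i),S\big)\to0.
\end{equation}

Take any $t_k\in L_k$ and put $\nu^k_i=\fx^{k,T}_{t_k}(i)$. Consider the measures $Q_k=\sum_i\nu^k_i(\T)\delta_{\nu^k_i}$ and $Q=\sum_i\nu_i(\T)\delta_{\nu_i}$. They live on a compact space of measures on $\T$ with bounded mass. For $f_1,\dots,f_l\in C(\T)$,
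\[
\int\prod_{j=1}^l\nu(f_j)\,Q_k(d\nu)=\int\prod_{j=1}^l1\{r(x_0,x_j)\le t_k-T\}f_j(z_j)\ d\nu^{l+1,\fu^k_{t_k}},
\]
where $z_j$ is the type of $x_j$. By (a) and (b), this converges to the corresponding integral for $Q$. The Stone--Weierstrass theorem gives $Q_k\Rightarrow Q$. For $\xi>0$, the closed set $\{\nu:\operatorname{dist}_\BL(\nu,S)\ge\xi\}$ is $Q$-null, so its $Q_k$-mass tends to $0$. Any $\nu^k_i$ in this set has mass at least $\xi$, because $0\in S$. Hence for large $k$ there is no such $\nu^k_i$. This proves \eqref{eq:nearS}.

Fix $\theta>0$. Choose $\xi\in(0,\theta)$ such that each of the finitely many points of $S$ with mass at least $\theta$ is at distance more than $4\xi$ from the rest of $S$. For large $k$, every path $t\mapsto\fx^{k,T}_t(i)$ stays within $\xi$ of $S$ on $L_k$ and has jumps smaller than $\xi$. If it comes within $\xi$ of one of these finitely many points, it stays within $\xi$ of that point on all of $L_k$. Otherwise its norm stays below $2\theta$. In both cases its oscillation is at most $4\theta$.

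Thus the maximum in \eqref{eq:sup} tends to $0$ uniformly on $L_k$. By \eqref{eq:perturb}, the upper limit of each remainder term is at most $R_M(\fv,h/2)$. Let $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}

For fixed $t$, conditions (i) and (ii) and Lemma \ref{lem:compact} show that $(\U^n_t)_n$ is tight. A dense set of values $T$ is enough here, because $R_M(\fu,h)$ is monotone in $h$.

To prove regularity, fix $b>0$ and $\e\in(0,1)$. For $0\le k\le b/\e$, let $L_k=[k\e,(k+2)\e]$ and choose $T_k\in((k-1)\e,k\e)$ in the dense set. If $\delta\le\e$, every subinterval of $[0,b]$ of length at most $\delta$ lies in some $L_k$. By \eqref{eq:compare},
\[
P\big(w(\U^n,\delta,[0,b])>7\e\big)\le\sum_kP\big(w(\X^{n,T_k},\delta,L_k)>\e^2\big).
\]
By Lemma \ref{lem:labels}, the right side vanishes as $n\to\infty$ and then $\delta\downarrow0$. So $(\U^n)_n$ is regular, and hence tight. \qed

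\subsection{Proof of Theorem \ref{thm:main}(2)}

\noindent``$\Rightarrow$'' Tightness is part (1), and $(\X^{n,T})_n$ is regular by Lemma \ref{lem:labels}. Suppose that a path $\fx$ has jumps larger than $\e$ at times $s<t$. Then $\fx_s$ is at distance more than $\e/2$ from $\fx_{t-}$ or from $\fx_t$. So if $t-s\le\delta$, we have $w(\fx,2\delta,J')>\e/2$ on a slightly larger interval $J'\subset J_T$. A jump larger than $\e$ in $(0,\delta]$ likewise makes the term at time $0$ exceed $\e/2$. Hence (S) holds.

\smallskip
\noindent``$\Leftarrow$'' Compact containment and Lemma \ref{lem:compact} give (i) and (ii). By Lemma \ref{lem:labels}, it remains to prove that $(\X^{n,T})_n$ is regular.

A c\`adl\`ag path has finitely many jumps larger than $\e$ on a compact interval. So in (S) we may replace $\limsup_n$ by $\sup_n$. Given $\eta>0$, a countable union bound yields a set $\Gamma$ of coherently represented genealogies such that $(\U^n,\X^n)\in\Gamma$ with probability at least $1-\eta$ for all $n$, and:
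\begin{itemize}
\item the paths in $\Gamma$ lie in a compact subset of $D([0,\infty),\UT)$;
\item for all rational $T$ and $\e$ and all $J\subset J_T$ with rational endpoints, there is a $\delta>0$ such that the event in (S) occurs for no element of $\Gamma$.
\end{itemize}
It suffices to show that $\sup_\Gamma w(\fx^T,\delta,J)\to0$ as $\delta\downarrow0$, for every real $T$ and every compact interval $J\subset J_T$.

Suppose not. Then there are $\e>0$, elements $(\fu^k,\fx^k)\in\Gamma$, and compact intervals $L_k\subset J$ of vanishing length for which one of the following holds:
\begin{itemize}
\item[(A)] $L_k$ contains a triple $s\le t\le t'$ on which both increments of $\fx^{k,T}$ exceed $\e$;
\item[(B)] $0\in L_k$, and $\fx^{k,T}$ oscillates by more than $\e$ on $L_k$.
\end{itemize}
Passing to a subsequence, we may assume that the same case occurs for all $k$, that $L_k$ shrinks to a point $t_*\in J$, and that $\fu^k\to\fu$. Put $\fu_{0-}=\fu_0$. By Skorohod convergence there are times $\theta_k$ such that $\fu^k_t\to\fu_{t_*-}$ uniformly on $L_k\cap[0,\theta_k)$, and $\fu^k_t\to\fu_{t_*}$ uniformly on $L_k\cap[\theta_k,\infty)$.

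Choose $T'\in(T,t_*)$ such that the distance $t_*-T'$ has no mass under $\nu^{2,\fu_{t_*-}}$ or $\nu^{2,\fu_{t_*}}$. This excludes only countably many values. Choose a rational $T''\in(T',t_*)$. Push-forwards do not increase $\|\cdot\|$. So for large $k$, coherence gives
\begin{equation}\label{eq:coherent}
\|\fx^{k,T}_s-\fx^{k,T}_t\|\le\|\fx^{k,T'}_s-\fx^{k,T'}_t\|\le\|\fx^{k,T''}_s-\fx^{k,T''}_t\|,\qquad s,t\in L_k.
\end{equation}

Let $\sigma_k\in L_k$ be a time at which the jump of $\fx^{k,T'}$ is largest. By \eqref{eq:coherent} and the second property of $\Gamma$ for $T''$, all other jumps of $\fx^{k,T'}$ in $L_k$ tend to $0$ uniformly. In case (B), so does the jump at $\sigma_k$.

The points $\sigma_k$ and $\theta_k$ cut $L_k$ into at most three left-closed intervals. By Lemma \ref{lem:rigid}, the oscillation of $\fx^{k,T'}$ on each of them tends to $0$. If $\theta_k\ne\sigma_k$, the jump at $\theta_k$ is small. So the oscillation tends to $0$ on $L_k\cap[0,\sigma_k)$ and on $L_k\cap[\sigma_k,\infty)$, and in case (B) on all of $L_k$. By \eqref{eq:coherent}, the same holds for $\fx^{k,T}$. This contradicts (B). It also contradicts (A), since two consecutive points of the triple lie on the same side of $\sigma_k$. \qed

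\section{Proof of the application}

\subsection{Lineages and marks}

Fix $(G,q,\gamma)$. Let $Z^1,Z^2,\dots$ be independent stationary $q$-chains indexed by $\R$. Given the chains, each pair $\{i,j\}$ independently receives \emph{marks} at the points of a Poisson process with intensity $\gamma(Z^i_u)1\{Z^i_u=Z^j_u\}\,du$. If $\gamma\equiv\infty$, the marks are all times at which $Z^i_u=Z^j_u$. Let $H^{ij}(I)$ be the event that the pair has a mark in the interval $I$, and put
\[
H(I)=H^{12}(I),\qquad c(t)=P(H([0,t]))=P(\tau\le t).
\]

Given entrance times $s_1,\dots,s_k\ge0$, the \emph{sampled coalescent} is defined as follows. Lineage $j$ follows $Z^j$ from time $s_j$ on. It is absorbed by a lineage $i<j$ at the first mark of $\{i,j\}$ at which both have entered and neither has been absorbed. In case of ties we take the smallest $i$. Let $\tau_{ij}$ be the first time at which $i$ and $j$ belong to the same block. This is the spatial Kingman coalescent of \cite{LS}, with staggered entrance. If $\gamma\equiv\infty$, it is a system of coalescing random walks.

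We use the usual duality in the following form.
\begin{itemize}
\item[] \emph{Sampling property.} Sample $k$ individuals independently, according to the weights, at times $t_1,\dots,t_k\le L$. Trace their ancestry in the backward time $u=L-t$, up to $u=L$. The merging times have the law given by the sampled coalescent with $s_j=L-t_j$. This is exact for the voter model. For the Moran model it holds up to an error of $k^2/N$ in total variation.
\end{itemize}
For the voter model this is the graphical construction. In the Moran model, whenever a lineage passes to an individual that carries no lineage, exchange the remaining backward paths of the two individuals. They are at the same site, so the $N$ paths remain independent stationary $q$-chains. Each lineage now keeps its path until it merges, and two lineages at $x$ merge at rate $\gamma(x)$. The $k$ samples pick different paths except with probability at most $k^2/N$.

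Define
\begin{align*}
K_t(x,y)&=P\big(H([0,t])\mid Z^1_0=x,\ Z^2_0=y\big),\\
\check K_t(x,y)&=P\big(H([-t,0])\mid Z^1_0=x,\ Z^2_0=y\big).
\end{align*}
These kernels act on $L^2(\pi)$ by $K_tf(x)=\sum_yK_t(x,y)f(y)\pi(y)$. Below, inner products and norms of functions on $G$ refer to $\pi$. Put also
\[
\Lambda(I)=P(H(I)\mid Z^1),\qquad v(t)=E[\Lambda([0,t])^2].
\]

\begin{lemma}\label{lem:kernel}
The operators $K_t$ and $\check K_t$ are symmetric and positive semidefinite, and
\begin{equation}\label{eq:trace}
\langle1,K_t1\rangle=\langle1,\check K_t1\rangle=c(t),\qquad\tr(K_t\check K_t)=2c(t)-c(2t).
\end{equation}
Moreover $v(t)\le2c(t)^{3/2}$. For any two different pairs $\{i,j\}$ and $\{k,l\}$,
\begin{equation}\label{eq:two}
P\big(H^{ij}([0,t])\cap H^{kl}([0,t])\big)\le2c(t)^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
Start the spatial coalescent with $m$ lineages at each site, and let $x(l)$ be the starting site of lineage $l$. For real numbers $\alpha_x$, summing over the blocks $B$ at time $t$ gives
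\[
0\le E\sum_B\Big(\frac1m\sum_{l\in B}\alpha_{x(l)}\Big)^2=\sum_{x,y}\alpha_x\alpha_yK_t(x,y)+\frac1m\sum_x\alpha_x^2\big(1-K_t(x,x)\big).
\]
Letting $m\to\infty$ shows that $K_t$ is positive semidefinite. So is $\check K_t$, which is the same kernel for the reversed chain. The first identity in \eqref{eq:trace} is stationarity. By the Markov property at time $0$, the trace equals $P(H([-t,0])\cap H([0,t]))$, which is $2c(t)-c(2t)$.

The Cauchy--Schwarz inequality for the kernel $K_t$ gives, for every $x$,
\begin{equation}\label{eq:uniform}
K_t1(x)\le\sqrt{K_t(x,x)\,c(t)}\le\sqrt{c(t)}.
\end{equation}
Now $v(t)=P(H^{12}([0,t])\cap H^{13}([0,t]))$. Let $\sigma$ be the first mark of $\{1,2\}$ in $[0,\infty)$. By symmetry,
\[
v(t)\le2P\big(\sigma\le t,\ H^{13}([\sigma,\sigma+t])\big).
\]
The chain $Z^3$ is stationary and independent of $(Z^1,\sigma)$. So by the strong Markov property, the right side equals $2E[1\{\sigma\le t\}K_t1(Z^1_\sigma)]$. By \eqref{eq:uniform}, this is at most $2c(t)^{3/2}$. This also proves \eqref{eq:two} for overlapping pairs. For disjoint pairs the probability is $c(t)^2$.
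\end{proof}

\begin{lemma}\label{lem:alpha}
Consider $k$ chains and their marks. If an event $E_1$ depends only on times up to $t$, and $E_2$ only on times from $t+u$ on, then
\[
|P(E_1\cap E_2)-P(E_1)P(E_2)|\le k\rho(u).
\]
\end{lemma}

\begin{proof}
Let $F:G^k\to[0,1]$ be the conditional probability of $E_2$ given the positions at time $t+u$, and let $\Pi f=\pi(f)$. The left side is at most the $L^2(\pi^{\otimes k})$-norm of $(P_u^{\otimes k}-\Pi^{\otimes k})F$. Replace $P_u$ by $\Pi$ in one coordinate at a time. Each step costs at most $\rho(u)$, by \eqref{eq:rho} applied with the other coordinates fixed.
\end{proof}

\subsection{From coalescents to evolving genealogies}

\begin{proposition}\label{prop:neutral}
Let $\U^n$ be genealogies of voter models, or of Moran models with $N_n\to\infty$. Let $(G,q,\gamma)$ be fixed, with $0<\gamma<\infty$. Suppose that, for all $k$ and all entrance times, the matrix $(\tau^n_{ij})$ converges in law to the matrix $(\tau_{ij})$ of $(G,q,\gamma)$. Then $\U^n$ converges in law in the Skorohod topology, and the limit depends only on $(G,q,\gamma)$.
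\end{proposition}

Taking a constant sequence of spaces shows that the interacting Fleming--Viot process of Section 4.1 exists.

\begin{proof}
We verify (i)--(iii) of Theorem \ref{thm:main}. The total mass is $1$ and there is a single family for $T\le0$. So (ii) holds, and we may fix $T>0$ and $J=[a,b]\subset J_T$. The total weight of the descendants of any set of individuals is a martingale. In the Moran model this follows from the symmetry of resampling, and in the voter model from $\pi q=0$. We read $1/N_n$ as $0$ for voter models.

\smallskip
\emph{Condition (i).} Let $m_i$ be the family masses at time $a$. For $M\ge2$,
\[
R_M(\U^n_a,a-T)\le\sum_im_i1\{m_i\le1/M\}\le4\sum_im_i(1-m_i)^M.
\]
The expectation of the last sum is the probability that the first of $M+1$ sampled individuals is alone in its family. By the sampling property and exchangeability, its upper limit as $n\to\infty$ is at most $E[B_M]/(M+1)$. Here $B_M$ is the number of blocks at time $(a-T)/2$ in the limiting coalescent with $M+1$ lineages entering at time $0$.

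With $j>|G|$ blocks, this coalescent has total merging rate at least $(\min\gamma)\,j(j-|G|)/(2|G|)$. The reciprocals of these rates are summable. Hence $(B_M)_M$ is tight, and $E[B_M]/(M+1)\to0$.

The mass of the families that are not among the $M$ heaviest at time $a$ is a martingale on $[a,\infty)$. It dominates $R_M(\U^n_t,t-T)$. Doob's inequality now gives (i).

\smallskip
\emph{Condition (iii).} The process $Y=Y^{n,T,1}$ is a martingale with values in $[0,1]$. We claim that, with an absolute constant $C$,
\begin{equation}\label{eq:fourth}
E[(Y_t-Y_s)^4]\le C\big(c_n(t-s)^{3/2}+1/N_n\big),\qquad T<s<t.
\end{equation}
Expanding gives
\[
E[(Y_t-Y_s)^4]=\sum_{S\subset\{1,2,3,4\}}(-1)^{|S|}E\big[Y_t^{|S|}Y_s^{4-|S|}\big].
\]
For a given $S$, let the lineages in $S$ enter at backward time $0$, and the others at backward time $t-s$. Let $\mathcal P_S$ be their partition at backward time $t-T$. By the sampling property, the expectation belonging to $S$ is, up to $16/N_n$, that of $\prod_{B\in\mathcal P_S}E[V_1^{|B|}]$.

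Use the same chains and marks for all $S$. If some $j$ has no mark with any of the other three chains in $[0,t-s]$, then $\mathcal P_S=\mathcal P_{S\cup\{j\}}$ for all $S$, and the alternating sum vanishes. Otherwise at least two different pairs have a mark in $[0,t-s]$. So \eqref{eq:two} gives \eqref{eq:fourth}.

By assumption, $\limsup_nc_n(\delta)\le\delta\max\gamma$. Cover $J$ by $O(1/\delta)$ intervals of length $\delta$ and apply Doob's inequality and \eqref{eq:fourth} on each of them. This yields
\begin{equation}\label{eq:modulus}
\limsup_{n\to\infty} P\Big(\sup_{s,t\in J,\ |s-t|\le\delta}|Y_t-Y_s|>\e\Big)=O(\e^{-4}\delta^{1/2}).
\end{equation}
Hence (iii) holds, and $(\U^n)_n$ is tight.

\smallskip
\emph{Uniqueness of the limit.} The functions $\fu\mapsto\int\phi\,d\nu^{k,\fu}$, with $\phi$ bounded and continuous, form an algebra of bounded continuous functions that separates the spaces of mass one \cite{GPW09}. Take such functions $F_1,\dots,F_l$ and times $t_1,\dots,t_l$. By the sampling property, $E\prod_jF_j(\U^n_{t_j})$ is, up to $O(1/N_n)$, the expectation of a fixed bounded continuous function of $(\tau^n_{ij})$. So it converges to a value determined by $(G,q,\gamma)$. This determines the finite dimensional distributions of any limit point outside a countable set of times, and hence its law.
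\end{proof}

\subsection{The exponential law implies mixing}

For positive semidefinite operators $A,B$ and vectors $e_1,\dots,e_m$, we have
\begin{equation}\label{eq:CS}
\Big(\sum_j\langle Ae_j,Be_j\rangle\Big)^2\le\tr(AB)\sum_{j,k}\langle e_j,Ae_k\rangle\langle e_j,Be_k\rangle.
\end{equation}
This is the Cauchy--Schwarz inequality in the Hilbert--Schmidt norm, applied to $B^{1/2}A^{1/2}$ and $\sum_j(B^{1/2}e_j)\otimes(A^{1/2}e_j)$. We first use it with one vector, to show that the rate at which a lineage meets others is asymptotically deterministic. Then we use it with two vectors, to exclude slowly varying functions. The index $n$ is mostly suppressed.

\begin{lemma}\label{lem:rate}
Assume (b) of Theorem \ref{thm:fss}. Then, for every $t>0$,
\[
\limsup_{n\to\infty}E\big[(\Lambda([0,t])/t-1)^2\big]\le t.
\]
\end{lemma}

\begin{proof}
We have $\Lambda([-t,t])\le\Lambda([-t,0])+\Lambda([0,t])$. The two terms on the right are independent given $Z^1_0$, with conditional means $\check K_t1(Z^1_0)$ and $K_t1(Z^1_0)$. Hence
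\[
v(2t)\le2v(t)+2\langle K_t1,\check K_t1\rangle.
\]
By \eqref{eq:CS} with the single vector $1$, and by \eqref{eq:trace},
\[
\langle K_t1,\check K_t1\rangle\le c(t)\sqrt{2c(t)-c(2t)}\longrightarrow(1-e^{-t})^2\le t^2.
\]
So $\bar v=\limsup_nv$ satisfies $\bar v(2t)\le2\bar v(t)+2t^2$. Iterating gives $\bar v(t)\le2^k\bar v(2^{-k}t)+t^2$ for all $k$. By Lemma \ref{lem:kernel}, $\bar v(u)\le2u^{3/2}$, so the first term vanishes as $k\to\infty$. Thus $\bar v(t)\le t^2$. Since $E[\Lambda([0,t])]\to1-e^{-t}\ge t-t^2/2$, the claim follows by expanding the square.
\end{proof}

\begin{proposition}\label{prop:mix}
If (b) of Theorem \ref{thm:fss} holds, then $\rho_n(s)\to0$ for every $s>0$.
\end{proposition}

\begin{proof}
Suppose not. Along a subsequence there are $\kappa>0$ and functions $f=f_n$ with $|f|\le1$, $\pi(f)=0$ and $\|P_sf\|_2\ge\kappa$. Let $L\in\N$ and $h=s/(2L)$. In this proof, $o(1)$ denotes a quantity that vanishes when first $n\to\infty$, in the sense of the upper limit of its absolute value, and then $L\to\infty$.

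\smallskip
\emph{Step 1: a slow function.} Put $g_u=P_{s-u}f$ for $0\le u\le s$. Then $g_u(Z^1_u)$ is a martingale, and its second moment $\|g_u\|_2^2$ increases within $[\kappa^2,1]$. Divide $[0,s]$ into $L$ intervals of length $2h$. On one of them, say $[u-h,u+h]$, the second moment increases by at most $1/L$. Put $g=g_u$, so that $|g|\le1$, $\pi(g)=0$ and $\|g\|_2\ge\kappa$. For $i=1,2$, let
\[
\Delta^i=\sup_{|r|\le h}|g_{u+r}(Z^i_r)-g(Z^i_0)|.
\]
By stationarity and Doob's inequality, $E[(\Delta^i)^2]\le16/L$. At a mark the two chains coincide. Therefore
\begin{equation}\label{eq:slow}
|g(Z^1_0)-g(Z^2_0)|\le\Delta^1+\Delta^2\qquad\text{on }H([-h,h]).
\end{equation}

\smallskip
\emph{Step 2: two approximate eigenvectors.} Let $A=K_h/h$ and $B=\check K_h/h$. Since $K_h1(Z^1_0)=E[\Lambda([0,h])\mid Z^1_0]$, Lemma \ref{lem:rate} gives $\|A1-1\|_2=o(1)$. The variable $\Delta^1$ depends only on $Z^1$. So \eqref{eq:slow}, symmetry and Lemma \ref{lem:rate} give
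\[
\|Ag-g\,A1\|_1\le\frac2hE\big[1_{H([0,h])}\Delta^1\big]=\frac2hE\big[\Lambda([0,h])\Delta^1\big]\le\frac{8}{\sqrt L}\cdot\frac{\sqrt{v(h)}}{h}=o(1).
\]
Hence $\|Ag-g\|_1=o(1)$. Pointwise we have $|Ag-g|\le A1+1\le2+|A1-1|$, and so
\[
\|Ag-g\|_2^2\le2\|Ag-g\|_1+\|Ag-g\|_2\,\|A1-1\|_2.
\]
It follows that $\|Ag-g\|_2=o(1)$. The same argument on $[-h,0]$ gives $\|B1-1\|_2=o(1)$ and $\|Bg-g\|_2=o(1)$.

\smallskip
\emph{Step 3: the contradiction.} The vectors $e_1=1$ and $e_2=g/\|g\|_2$ are orthonormal, and both $A$ and $B$ fix them up to $o(1)$. So \eqref{eq:CS} reads
\[
4+o(1)\le\tr(AB)\,(2+o(1)).
\]
But by \eqref{eq:trace}, $\tr(AB)$ tends to $(1-e^{-h})^2/h^2\le1$ as $n\to\infty$. This is impossible for large $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fss}}

Conditions (b) and (c) depend only on $(G_n,q_n,\gamma_n)$. For Fleming--Viot processes, we can choose $N_n\ge n$ so that the Moran genealogy is within $1/n$ of $\U^n$ in the Prohorov metric for laws on path space. So it suffices to treat Moran and voter models.

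\smallskip
\noindent(b)$\Rightarrow$(c). This is Proposition \ref{prop:mix}.

\smallskip
\noindent(c)$\Rightarrow$(b). Let $\varphi$ be a pointwise subsequential limit of the monotone functions $1-c_n$. Apply Lemma \ref{lem:alpha} to the complements of $H([0,s])$ and $H([s+u,s+u+t])$. For $s,t,u>0$ we obtain
\[
\varphi(s)\varphi(t)-(1-\varphi(u))\le\varphi(s+u+t)\le\varphi(s)\varphi(t).
\]
Iterating the upper bound gives $e^{-1}=\varphi(1)\le\varphi(1/(2m))^m$ for all $m$. Hence $\varphi(0+)=1$. Since $0\le\varphi(t)-\varphi(t+u)\le1-\varphi(u)$, the function $\varphi$ is continuous. Letting $u\downarrow0$ gives $\varphi(s+t)=\varphi(s)\varphi(t)$. So $\varphi(t)=e^{-t}$.

\smallskip
\noindent(b) and (c)$\Rightarrow$(a). We check the hypothesis of Proposition \ref{prop:neutral} for $|G|=1$ and $\gamma=1$. In that model the marks of the pairs are independent Poisson processes of rate one. The argument follows the usual approximation of a minimum of meeting times by independent exponentials; compare \cite{Ol}.

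Fix $k$, the entrance times and a horizon $L$. For small $\delta>0$, consider the windows $W_l=[l\delta,(l+1)\delta-\delta^2]$ with $0\le l\le L/\delta$. Let $\xi_l$ be the vector of the indicators of the events $H^{ij}(W_l)$, $i<j\le k$. All bounds below hold for the upper limit as $n\to\infty$, with constants depending on $k$ and $L$.

By (c) and Lemma \ref{lem:alpha}, the vectors $\xi_l$ are asymptotically independent. By (b), each coordinate of $\xi_l$ has in the limit the same law as in the Poisson model. By \eqref{eq:two}, two or more coordinates of $\xi_l$ equal one with probability $O(\delta^{3/2})$. So the law of $\xi_l$ is within $O(\delta^{3/2})$ of its Poisson counterpart in total variation. The law of the whole array $(\xi_l)_l$ is therefore within $O(\delta^{1/2})$ of its Poisson counterpart.

In both models, outside an event of probability $O(\delta^{1/2})$, the following holds on $[0,L]$: there is no mark between the windows, no mark in a window containing an entrance time, and at most one marked pair in each window. In this case the array determines all mergers, and it determines each $\tau_{ij}\wedge L$ up to an error $\delta$. Letting $\delta\downarrow0$ and then $L\to\infty$ proves that $(\tau^n_{ij})$ converges in law. Proposition \ref{prop:neutral} gives (a).

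\smallskip
\noindent(a)$\Rightarrow$(b). For all but countably many $t$, we have $\U^n_t\Rightarrow\U^{\mathrm{FV}}_t$. The mean of $\nu^{2,\U^n_t}$ is the law of $\tau_n\wedge t$, up to $O(1/N_n)$. For $\U^{\mathrm{FV}}$ it is the law of a standard exponential variable capped at $t$. This gives (b).

\smallskip
\noindent(b)$\Leftrightarrow$(d). Let $Y^n$ be the density. By duality, $E[Y^n_t(1-Y^n_t)]=p(1-p)P(\tau_n>t)$. For the diffusion this expectation is $p(1-p)e^{-t}$. So (d) implies (b).

Conversely, assume (b). The proofs of \eqref{eq:fourth} and \eqref{eq:modulus} apply to independent Bernoulli labels placed on the sites at time $0$, for all $0\le s<t$. So $(Y^n)_n$ is tight with continuous limits. By duality, $E\prod_jY^n_{t_j}=E[p^{b_n}]$, where $b_n$ is the number of distinct ancestors at time $0$ of the sample. We showed above that the sampled coalescent converges to Kingman's, whose merging times have continuous laws. Hence these moments converge to the same expression for Kingman's coalescent. By the classical moment duality, that is the mixed moment of the Wright--Fisher diffusion. \qed

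\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $b=\inf\{t\ge0:P(\tau>t)\le e^{-1}\}$. We first bound the tail of $\tau$ by the standard spectral argument for walks on expanders. Let $S$ be the transition operator over time $b$ of two chains killed at their first mark. It is a contraction on $L^2(\pi^{\otimes2})$, and $\|S1\|_2^2\le\langle1,S1\rangle\le e^{-1}$. On functions with mean zero, $P_u^{\otimes2}$ has norm at most $e^{-\lambda u}$. With $u=2/\lambda$, this gives
\[
\|SP_u^{\otimes2}\|\le\|S1\|_2+e^{-\lambda u}\le e^{-1/2}+e^{-2}<3/4.
\]
Ignoring the marks in the intervals of length $u$, we get
\begin{equation}\label{eq:tail}
P\big(\tau>k(b+2/\lambda)\big)\le\big\langle1,(SP_u^{\otimes2})^k1\big\rangle\le(3/4)^k.
\end{equation}
So $E[\tau]\le4(b+2/\lambda)$, and the hypothesis implies $\lambda_nb_n\to\infty$. In particular $b_n>0$ for large $n$. The law of $\tau_n$ has no atoms in $(0,\infty)$, so $P(\tau_n>b_n)=e^{-1}$. Also $\rho_n(b_nt)\le e^{-\lambda_nb_nt}\to0$.

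Thus (c) holds on the time scale $b_n$, and $\tau_n/b_n$ converges to a standard exponential variable. By \eqref{eq:tail}, these variables are uniformly integrable. Hence $E[\tau_n]/b_n\to1$, and (b) holds on the time scale $E[\tau_n]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abelian}]
The gap is $\lambda=\min_{\chi\ne1}\psi(\chi)$. The difference of two lineages is a symmetric random walk. Its generator $\mathcal L$ has eigenvalues $-2\psi(\chi)$. By the eigentime identity \cite[Chapter 3]{AF}, its mean hitting time of $0$ from the uniform law is $\sum_{\chi\ne1}1/(2\psi(\chi))$.

For $\gamma<\infty$, the mean coalescence time $m(z)$ from the difference $z$ solves $-\mathcal Lm+\gamma1_{\{0\}}m=1$. Summing over $G$ gives $m(0)=|G|/\gamma$, and this also holds for $\gamma=\infty$. Hence $E[\tau_n]=\beta_n$, and sufficiency follows from Corollary \ref{cor:gap}.

Conversely, suppose that convergence holds on a time scale $\beta_n'$. Apply (c) to the real and imaginary parts of a character with $\psi_n(\chi)=\lambda_n$. This gives
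\[
e^{-\lambda_n\beta_n'}=\|P_{\beta_n'}\chi\|_2\le\sqrt2\,\rho_n(\beta_n')\to0.
\]
So $\lambda_n\beta_n'\to\infty$. By (b) and Fatou's lemma, $\liminf_n\beta_n/\beta_n'\ge1$. Therefore $\lambda_n\beta_n\to\infty$.
\end{proof}

\end{document}
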